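\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def \R{\mathbb R}
\def \B{\mathbb B}
\newcommand \vol[1]{\left|#1\right|}
\DeclareMathOperator{\Lip}{Lip}

\title{Sectors, caps and the area of planar convolution bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $\delta$-convolution body of a convex body $K$ consists of the translations that keep at least a fraction $\delta$ of $K$ inside $K$.
Haddad proved that for no $\delta\in(0,1)$ is its area maximized by the disc among symmetric planar convex bodies of given area, even locally.
We give a short elementary proof, based on the fact that a cap is at least as large as a sector minus a triangle.
The same fact shows that, for every $\delta$, infinitely many regular polygons do better than the disc.
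\end{abstract}
\maketitle

\section{Introduction}
The covariogram of a convex body $K\subseteq\R^n$ is $g_K(x)=\vol{K\cap(K+x)}$, where $\vol{\,\cdot\,}$ denotes volume. Its level sets
\[C_\delta K=\{x\in\R^n: g_K(x)\geq\delta\vol{K}\},\qquad \delta\in(0,1),\]
are the convolution bodies of $K$. Write $B_K$ for the centered Euclidean ball with the volume of $K$.

Two classical results point towards the inequality $\vol{C_\delta K}\leq\vol{C_\delta B_K}$. After rescaling, $C_\delta K$ tends to the polar projection body as $\delta\to1^-$ (see \cite{Mat,Schm}), and in the limit the inequality becomes Petty's projection inequality. It also holds for suitable averages over $\delta$, by the work of Kiener \cite{Kie}. Haddad discovered that in the plane it nevertheless fails at every single level.

\begin{theorem}[{Haddad \cite[Theorem 1.9]{Had}}]
\label{res_main}
Let $\delta\in(0,1)$. Every $C^\infty$ neighborhood of the unit disc contains an origin-symmetric convex body $K\subseteq\R^2$ with $\vol{C_\delta K}>\vol{C_\delta B_K}$.
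\end{theorem}

The only proof we know of is the original one. It expands the covariogram of a perturbed disc to second order, by a blow-up at the points where two boundaries cross. It then differentiates the implicit equation of $\partial C_\delta K$ twice to obtain the exact second variation of the area.

This note proves Theorem \ref{res_main} without any of these steps. Only a lower bound for $\vol{C_\delta K}$ is required, so we write down an explicit convex body inside $C_\delta K$ and compute its area. The result is the following estimate, where $\alpha\in(0,\pi/2)$ is determined by $\pi\delta=2\alpha-\sin2\alpha$.

\begin{proposition}
\label{res_estimate}
Fix $\delta\in(0,1)$ and an even integer $k\geq2$, and let $K_t$ have radial function $\sqrt{1+t\cos k\theta}$. For small $t>0$, $K_t$ is an origin-symmetric convex body of area $\pi$, and
\[\vol{C_\delta K_t}\geq\vol{C_\delta B_{K_t}}+\frac\pi2\,Q_k\,t^2+O(t^3),\]
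where
\[Q_k=\left(\cos k\alpha\,\cot\alpha-\frac{\sin k\alpha}{k\sin^2\alpha}\right)^2-\frac{\sin^2k\alpha}{\sin^2\alpha}.\]
\end{proposition}

Theorem \ref{res_main} follows by choosing $k$ with $\sin k\alpha$ close to $0$. Both the use of a single Fourier mode and this choice of its frequency come from \cite{Had}. The other borrowed ingredient is Lemma \ref{res_caps}, which says that for symmetric planar bodies $C_\delta K$ contains twice a convex floating body in the sense of \cite{BL,SW}. We regard this fact as folklore and include a proof; the analogy between the two kinds of bodies appears already in \cite{MRS,Schm}. What we add is the sector estimate of Lemma \ref{res_sectors}, used with a variable opening angle.

Whether regular polygons can serve as counterexamples was left open in \cite{Had}. The sector estimate settles this too.

\begin{theorem}
\label{res_polygons}
Let $\delta\in(0,1)$. For infinitely many $N$, the regular $2N$-gon $K$ satisfies $\vol{C_\delta K}>\vol{C_\delta B_K}$.
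\end{theorem}

Section \ref{sec_notation} fixes the notation and Section \ref{sec_preliminary} contains the two lemmas. Proposition \ref{res_estimate} and Theorem \ref{res_main} are proved in Section \ref{sec_second_order}. Theorem \ref{res_polygons}, which plays no part in their proofs, is treated in Section \ref{sec_polygons}.

\section{Notation}
\label{sec_notation}
We work in $\R^2$, with unit disc $\B$ and $v_\theta=(\cos\theta,\sin\theta)$. If $K$ has radial function $\rho_K$, its sector with axis $v_\theta$ and half-angle $b$ has area
\[S_K(\theta,b)=\frac12\int_{\theta-b}^{\theta+b}\rho_K(\psi)^2\,d\psi.\]

The parameter $\delta$ is fixed throughout, and we put
\[c=\frac{\pi\delta}2=\alpha-\sin\alpha\cos\alpha.\]
This is the area of the cap cut from $\B$ by a line at distance $\cos\alpha$ from the origin. Two unit discs with centers at distance $2\cos\alpha$ overlap in two such caps, so
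\begin{equation}
\label{eq_disc}
C_\delta\B=(2\cos\alpha)\B,\qquad\vol{C_\delta\B}=4\pi\cos^2\alpha.
\end{equation}

Finally, let $G(b)=(b-c)\cot b$. Then $G'(b)=(\sin b\cos b-b+c)/\sin^2b$, and the numerator vanishes at $\alpha$ and has derivative $-2\sin^2b$. Hence $G'(\alpha)=0$, $G''(\alpha)=-2$ and
\begin{equation}
\label{eq_G}
G(b)=\cos^2\alpha-(b-\alpha)^2+O(|b-\alpha|^3).
\end{equation}

\section{Preliminary results}
\label{sec_preliminary}

\begin{lemma}
\label{res_caps}
Let $K\subseteq\R^2$ be an origin-symmetric convex body and $z\in\R^2$. If every half-plane with $z$ on its boundary meets $K$ in area at least $c$, then $g_K(2z)\geq2c$.
\end{lemma}
\begin{proof}
The case $z=0$ is clear, so let $z\neq0$. Since $c>0$, the point $z$ is interior to $K$. Turning a chord through $z$ by the angle $\pi$ exchanges its two parts, so by continuity $z$ is the midpoint of some chord $[p,q]$. As $z\neq0$, the vectors $p,q$ are linearly independent. Let $U=\{\lambda p+\mu q:\lambda+\mu>1\}$, a half-plane with $z$ on its boundary.

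Take $w=\lambda p+\mu q\in K\cap U$. The triangle inequality for the norm with unit ball $K$ gives $\bigl||\lambda|-|\mu|\bigr|\leq1<\lambda+\mu$. Thus $\lambda,\mu>0$ and $|\lambda-\mu|\leq1$, so
\[w'=w-(\lambda+\mu+1)z=-\frac{1-\lambda+\mu}2\,p-\frac{1+\lambda-\mu}2\,q\in[-p,-q]\subseteq K.\]
Since $\lambda+\mu+1>2$, we get $w-2z\in[w',w]\subseteq K$.

Therefore $K\cap U$ lies in $K\cap(K+2z)=K\cap(2z-K)$. This set is symmetric about $z$, so it also contains the reflection of $K\cap U$ in $z$, which is disjoint from $U$. Hence $g_K(2z)\geq2\vol{K\cap U}\geq2c$.
\end{proof}

\begin{lemma}
\label{res_sectors}
Let $K\subseteq\R^2$ be an origin-symmetric convex body of area $\pi$. Suppose that for each $\theta$ the numbers $b=b(\theta)\in(0,\pi/2)$ and $P(\theta)>0$ satisfy
\begin{equation}
\label{eq_sector}
P(\theta)^2\leq\bigl(S_K(\theta,b)-c\bigr)\cot b.
\end{equation}
Then $C_\delta K\supseteq2L$, where $L=\{z: z\cdot v_\theta\leq P(\theta)\text{ for all }\theta\}$.
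\end{lemma}
\begin{proof}
Consider the sector of $K$ with axis $v_\theta$ and half-angle $b$. Its points with $x\cdot v_\theta<P(\theta)$ lie in a triangle of area $P(\theta)^2\tan b$. So the half-plane $\{x\cdot v_\theta\geq P(\theta)\}$ meets $K$ in area at least
\[S_K(\theta,b)-P(\theta)^2\tan b\geq c.\]
For $z\in L$ the half-plane $\{x\cdot v_\theta\geq z\cdot v_\theta\}$ contains this one. Lemma \ref{res_caps} now gives $g_K(2z)\geq2c=\delta\vol{K}$.
\end{proof}

A special case shows why Theorem \ref{res_main} should be true. If $K$ is invariant under the rotation by $2\alpha$, then $S_K(\theta,\alpha)$ is constant in $\theta$, hence equal to its mean $\alpha$. Taking $b=\alpha$ and $P=\cos\alpha$ gives $C_\delta K\supseteq C_\delta\B$ at once. Below we make this rotation an approximate symmetry, and gain area by letting $b$ vary.

\section{A second-order lower bound}
\label{sec_second_order}

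\begin{proof}[Proof of Proposition \ref{res_estimate}]
The set $K_t$ has area $\frac12\int_0^{2\pi}(1+t\cos k\theta)\,d\theta=\pi$, and it is origin-symmetric because $k$ is even. As $t\to0$ we have $\rho_{K_t}\to1$ in $C^\infty$, so for small $t$ its boundary has positive curvature and $K_t$ is convex.

Put $u=t\cos k\theta$. Then $S_{K_t}(\theta,b)=b+u\sin(kb)/k$, so the right-hand side of \eqref{eq_sector} equals
\[G(b)+uH(b),\qquad\text{where}\quad H(b)=\frac{\sin kb\,\cot b}k.\]
For small $t$, choose
\[b=\alpha+\tfrac12H'(\alpha)u,\qquad P=\sqrt{G(b)+uH(b)}.\]
Thus $P$ is a smooth function of the single variable $u$ near $0$, and by \eqref{eq_G},
\[P^2=\cos^2\alpha+H(\alpha)u+\tfrac14H'(\alpha)^2u^2+O(|u|^3).\]
By the chain rule, its derivatives with respect to $\theta$ satisfy, uniformly in $\theta$,
\[P'=-\frac{kH(\alpha)}{2\cos\alpha}\,t\sin k\theta+O(t^2),\qquad P''=O(t).\]
In particular $P+P''>0$ for small $t$. Hence $P$ is the support function of the set $L$ in Lemma \ref{res_sectors}, whose area is given by the classical formula
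\[\vol{L}=\frac12\int_0^{2\pi}P(P+P'')\,d\theta=\frac12\int_0^{2\pi}(P^2-P'^2)\,d\theta\]
(see \cite{Schn}). Since $u$ has mean zero and $\cos^2k\theta$, $\sin^2k\theta$ have mean $\frac12$, the lemma yields
\[\vol{C_\delta K_t}\geq4\vol{L}=4\pi\cos^2\alpha+\frac\pi2\left(H'(\alpha)^2-\frac{k^2H(\alpha)^2}{\cos^2\alpha}\right)t^2+O(t^3).\]
The expression in parentheses is $Q_k$, and the first term is $\vol{C_\delta\B}$ by \eqref{eq_disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_main}]
By compactness of the circle, the sequence $e^{2ij\alpha}$, $j\in\mathbb N$, has pairs of terms arbitrarily close to each other. So there are even integers $k\geq2$ with $e^{ik\alpha}$ arbitrarily close to $1$, and then $Q_k$ is arbitrarily close to $\cot^2\alpha>0$. Fix one such $k$ with $Q_k>0$. By Proposition \ref{res_estimate}, $\vol{C_\delta K_t}>\vol{C_\delta B_{K_t}}$ for all small $t>0$, and $K_t\to\B$ in $C^\infty$ as $t\to0$.
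\end{proof}

\section{Regular polygons}
\label{sec_polygons}
In this section $N$ is large, the implied constants depend only on $\delta$, and $\Lip$ denotes the Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{res_polygons}]
Let $K$ be the centered regular $2N$-gon of area $\pi$ with a side orthogonal to $v_0$, and write $\rho_K^2=1+f$. The function $f$ has period $\pi/N$ and mean zero. On $|\theta|\leq\pi/(2N)$ it differs by a constant from $r^2\tan^2\theta$, where the inradius $r$ tends to $1$. Thus $N^2f(s/N)\to s^2-\pi^2/12$ uniformly for $|s|\leq\pi/2$, and for some $\kappa>0$,
\begin{equation}
\label{eq_f}
f=O(N^{-2}),\qquad\Lip f=O(N^{-1}),\qquad\int_0^{2\pi}f^2\,d\theta\geq\kappa N^{-4}.
\end{equation}

By Dirichlet's approximation theorem, for infinitely many $N$ there is an integer multiple $\beta$ of $\pi/(2N)$ with $|\alpha-\beta|\leq\pi/(2N^2)$. For such $N$, put
\[\varphi(\theta)=f(\theta+\beta)=f(\theta-\beta),\qquad b=\alpha+\tfrac12\varphi\cot\alpha.\]
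The integral of $f$ over $[\theta-\beta,\theta+\beta]$ vanishes and $b-\beta=O(N^{-2})$, so \eqref{eq_f} gives
\[S_K(\theta,b)=b+(b-\beta)\varphi+O(N^{-5}).\]
By \eqref{eq_G}, condition \eqref{eq_sector} therefore holds for the positive function $P$ defined by
\[P^2=\cos^2\alpha+(\alpha-\beta)\varphi\cot\alpha+\tfrac14\varphi^2\cot^2\alpha-MN^{-5},\]
if the constant $M$ is large enough. Note that $P\to\cos\alpha$ uniformly and that $\Lip P=O(N^{-3})$.

Let $R=P-N^{-5}$. For $|\psi|\leq\pi$ we have $1-\cos\psi\geq2\psi^2/\pi^2$, whence
\[P(\theta+\psi)-R(\theta)\cos\psi\geq N^{-5}+\frac{2R(\theta)}{\pi^2}\psi^2-|\psi|\Lip P\geq N^{-5}-O(N^{-6})>0.\]
So the convex set $L$ of Lemma \ref{res_sectors}, which contains the origin, also contains $R(\theta)v_\theta$ for every $\theta$. As $\varphi$ has mean zero, we conclude that
\[\vol{C_\delta K}\geq2\int_0^{2\pi}R^2\,d\theta=4\pi\cos^2\alpha+\frac{\cot^2\alpha}2\int_0^{2\pi}f^2\,d\theta+O(N^{-5}).\]
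By \eqref{eq_f} and \eqref{eq_disc}, this exceeds $\vol{C_\delta\B}$ for large $N$.
\end{proof}

\end{document}
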